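# A Short Proof of the Combinatorial Message Sharing Region for Multiple Descriptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viswanatha, Akyol and Rose [1] established an achievable region for the $L$-channel multiple descriptions problem by combinatorial message sharing (CMS). Their encoder searches a hierarchy of codebooks jointly, and its analysis is a second moment computation over the ways in which two codeword tuples can overlap. This paper proves the same theorem using only single-codebook quantization and time sharing. Given weights on the description rates, we assign a price per bit to each auxiliary variable and quantize the variables one at a time, the most expensive first. The chain rule for entropy then produces the rate bounds of the theorem. The argument is self-contained and needs no mutual covering lemma, overlap analysis or polymatroid theory. It also characterizes the CMS region without auxiliary rates, a question left open in [1].

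## I. Introduction

In the multiple descriptions (MD) problem, a source is encoded into $L$ messages and must be reconstructed from whichever of them arrive. For $L=2$, El Gamal and Cover [2] gave an achievable region, which Zhang and Berger [3] enlarged by placing a common codeword in both descriptions. Venkataramani, Kramer and Goyal (VKG) [4] extended these schemes to every $L$, keeping one common codeword. The main theorem of Viswanatha, Akyol and Rose [1, Theorem 1] allows a common codeword for each subset of the descriptions. Shirani and Pradhan [5] later obtained larger regions by adding further codebooks, binning and coset codes.

The difficulty in [1] is to find a jointly typical tuple in a system of nested codebooks. Two tuples may share some of their codewords, so the proof classifies the possible overlaps, counts the pairs of each kind, estimates their joint probabilities, and applies Chebyshev's inequality. Romero and Varanasi [6] isolated a statement of this type as a recursive mutual covering lemma, which they also prove by the second moment method.

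For two descriptions, joint encoding is known to be avoidable. Chen, Tian, Berger and Hemami [7] reach the corner points of the El Gamal–Cover region by successive quantization (see also [8]). Li and El Gamal [9] prove the Zhang–Berger bound by time sharing between two successive schemes, using their strong functional representation lemma. These are the closest predecessors of our proof. For general $L$, the VKG rate constraints form a contra-polymatroid [10], and the covering constraints of [6] do so on a lattice of up-sets. This suggests proving supermodularity of the CMS bounds, describing the vertices of the polyhedron of auxiliary rates, and coding for each vertex.

In this paper we bypass both the joint search and the study of that polyhedron. Fix a weighted sum of the description rates. A bit shared by the descriptions in $\mathcal K$ costs the *sum* of their weights. A bit needed only when all of them arrive costs the *least* of their weights. Sorting the auxiliary variables by these prices gives a valid encoding order, and the variables above any given price are exactly those appearing in one constraint of the theorem. These two observations, together with a point-to-point lemma, make up the proof.

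Sorting by cost is the idea of Edmonds' greedy algorithm [11], and our integral over level sets is the one that defines the Lovász extension [12]. No theorem about either is used. The external tools are the weak law of large numbers, Jensen's inequality and the separating hyperplane theorem. We treat the coding theorem of [1], and do not revisit its separate results on strict improvement over VKG or on Gaussian sources.

Section II gives the definitions and the point-to-point lemma. Section III illustrates the scheme for three descriptions and then proves the theorem for all $L$. Section IV, which is not needed for that proof, eliminates the auxiliary rates. The lemma is proved in the Appendix.

## II. Formal Definitions and Prior Results

All alphabets are finite and logarithms are to base 2. Let $\mathcal L=\{1,\dots,L\}$. The letters $\mathcal K$ and $\mathcal S$ always denote nonempty subsets of $\mathcal L$. A distortion function is extended to sequences by averaging over the coordinates.

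### A. The $L$-Channel Problem

Let $X^n$ consist of $n$ independent copies of $X$. A code has encoders $f_l:\mathcal X^n\to\{1,\dots,B_l\}$ for $l\in\mathcal L$. For each $\mathcal K$, it has a decoder that computes $\hat X_{\mathcal K}^n$ from $(f_l(X^n))_{l\in\mathcal K}$. Its rates are $\frac1n\log B_l$ and its distortions are $E\,d_{\mathcal K}(X^n,\hat X^n_{\mathcal K})$, where the $d_{\mathcal K}$ are given real-valued functions.

The region $\mathcal{RD}^L$ is the closure of the set of tuples $(R,D)=((R_l),(D_{\mathcal K}))$ that bound the rates and distortions of some code from above. It is convex, since concatenating codes averages their rates and distortions. Hence any point outside it is strictly separated from it by a linear functional. The coefficients of this functional are nonnegative, because the region is closed under increasing a coordinate. Therefore $(R,D)\in\mathcal{RD}^L$ as soon as

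$$
\inf_{(R',D')\in\mathcal{RD}^L}\bigl(\lambda\cdot R'+\mu\cdot D'\bigr)\le\lambda\cdot R+\mu\cdot D
\qquad\text{for all }\lambda,\mu\ge0. \tag{1}
$$

### B. Successive Quantization

If an encoder knows $Y$ and a decoder knows a part $Z$ of $Y$, then a quantized version $W$ of $Y$ can be conveyed at rate $I(W;Y|Z)$. The following lemma applies this standard fact $N$ times in a row.

**Lemma 1.** *Let $X,W_1,\dots,W_N$ be jointly distributed, and let $d$ be a real function of their values. For each $i$, let $Z_i$ be a subtuple of $(W_1,\dots,W_{i-1})$, and put*

$$
\rho_i=H(W_i|Z_i)-H(W_i|X,W_1,\dots,W_{i-1})\ge0. \tag{2}
$$

*Fix $\epsilon>0$ and let $M_i=\lceil2^{n(\rho_i+\epsilon)}\rceil$. For all large $n$ there are index maps $m_i:\mathcal X^n\to\{1,\dots,M_i\}$ and maps $\varphi_i$ such that the sequences*

$$
\hat W_i^n=\varphi_i\bigl(m_i(X^n),\hat Z_i^n\bigr),\qquad i=1,\dots,N,
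$$

*satisfy*

$$
E\,d(X^n,\hat W_1^n,\dots,\hat W_N^n)\le E\,d(X,W_1,\dots,W_N)+\epsilon .
$$

*Here $\hat Z_i^n$ is the subtuple of $(\hat W_1^n,\dots,\hat W_{i-1}^n)$ corresponding to $Z_i$.*

We claim no novelty for the lemma. Its proof in the Appendix uses the likelihood encoder [13] and the Jensen inequality argument of Yassaee, Aref and Gohari [14], applied to one list of independent codewords at a time.

## III. Combinatorial Message Sharing

The CMS region involves a shared variable $V_{\mathcal K}$ for each $|\mathcal K|\ge2$, and a base or refinement variable $U_{\mathcal K}$ for each $|\mathcal K|\ge1$. There are $N=2^{L+1}-L-2$ of them. Variables with different labels are counted separately even if they are equal.

### A. 3-Descriptions Scenario

Suppose we wish to make $4R_1+2R_2+R_3$ small. We send the index of $V_{\mathcal K}$ in every description in $\mathcal K$, and the index of $U_{\mathcal K}$ in the cheapest description in $\mathcal K$. The prices per bit are then as follows.

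| Variables | $V_{123}$ | $V_{12}$ | $V_{13}$ | $U_1$ | $V_{23}$ | $U_2,U_{12}$ | $U_3,U_{13},U_{23},U_{123}$ |
|---|---|---|---|---|---|---|---|
| Sent in | 1, 2, 3 | 1, 2 | 1, 3 | 1 | 2, 3 | 2 | 3 |
| Price | 7 | 6 | 5 | 4 | 3 | 2 | 1 |

We quantize from left to right. For instance, the codebook of $V_{23}$ depends only on the codeword of $V_{123}$, but its entry is chosen to match the source and all four earlier codewords. This takes rate $I(V_{23};X,V_{12},V_{13},U_1|V_{123})$.

The private variable $U_1$ comes before the shared variable $V_{23}$. This is the difference from the layer-by-layer encoder discussed in [1, Section III-A], which is set aside there in favor of joint encoding. Once the order may depend on the weights and interleave the layers, joint encoding is unnecessary.

### B. $L$-Channel Case

Define the *parents* of the variables by

$$
\begin{aligned}
\mathrm{pa}(V_{\mathcal K})&=\{V_{\mathcal S}:\mathcal S\supsetneq\mathcal K\},\\
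\mathrm{pa}(U_{\mathcal K})&=\{V_{\mathcal S}:\mathcal S\cap\mathcal K\ne\emptyset\}\cup\{U_{\mathcal S}:\mathcal S\subsetneq\mathcal K\}.
\end{aligned}
$$

**Definition 1.** Let $\mathcal Q^*$ consist of the families $\mathcal Q$ of nonempty subsets of $\mathcal L$ that are closed under taking supersets. For $\mathcal Q\in\mathcal Q^*$, put

$$
\mathcal W(\mathcal Q)=\{V_{\mathcal K}:\mathcal K\in\mathcal Q,\ |\mathcal K|\ge2\}\cup\{U_{\mathcal K}:\{l\}\in\mathcal Q\text{ for all }l\in\mathcal K\}
$$

and

$$
\alpha(\mathcal Q)=\sum_{W\in\mathcal W(\mathcal Q)}H\bigl(W\,|\,\mathrm{pa}(W)\bigr)-H\bigl(\mathcal W(\mathcal Q)\,|\,X\bigr). \tag{3}
$$

In particular, $\alpha(\emptyset)=0$.

**Theorem 1** (Viswanatha, Akyol and Rose [1]). *Let the variables $V_{\mathcal K},U_{\mathcal K}$ have any joint distribution with $X$, and let $\psi_{\mathcal K}$ be any reconstruction functions. Suppose the numbers $r_{\mathcal K}$ satisfy*

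$$
\sum_{\mathcal K\in\mathcal Q}r_{\mathcal K}\ge\alpha(\mathcal Q)\qquad\text{for all }\mathcal Q\in\mathcal Q^*. \tag{4}
$$

*Then $\mathcal{RD}^L$ contains every tuple $(R,D)$ with*

$$
R_l=\sum_{\mathcal K\ni l}r_{\mathcal K},\qquad
D_{\mathcal K}\ge E\,d_{\mathcal K}\bigl(X,\psi_{\mathcal K}(U_{\mathcal K})\bigr). \tag{5}
$$

*Being closed, it also contains the closure $\mathcal{RD}_{CMS}$ of the set of all such tuples.*

*Remark 1.* The auxiliary rates of [1] are $R'_l=r_{\{l\}}$ and $R''_{\mathcal K}=r_{\mathcal K}$ for $|\mathcal K|\ge2$, and (4) is stated there with strict inequality. The code construction in [1] conditions $U_{\mathcal K}$ on every $V_{\mathcal S}$ with $\mathcal S\cap\mathcal K\neq\emptyset$, as we do. Its displayed formula for $\alpha$ can also be read as conditioning only on those with $\mathcal S\supseteq\mathcal K$. That reading can only increase $\alpha$, so Theorem 1 covers both.

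*Proof.* Fix $\lambda,\mu\ge0$. We verify (1). Write $\lambda(\mathcal K)=\sum_{l\in\mathcal K}\lambda_l$, and for $t\ge0$ define

$$
\mathcal Q_t=\{\mathcal K:\lambda(\mathcal K)>t\}\in\mathcal Q^*,
\qquad
\beta(\lambda)=\int_0^\infty\alpha(\mathcal Q_t)\,dt. \tag{6}
$$

The integrand is a step function that vanishes for $t\ge\lambda(\mathcal L)$. By (4) and (5),

$$
\lambda\cdot R=\sum_{\mathcal K}\lambda(\mathcal K)\,r_{\mathcal K}
=\int_0^\infty\sum_{\mathcal K\in\mathcal Q_t}r_{\mathcal K}\,dt\ \ge\ \beta(\lambda). \tag{7}
$$

We construct codes whose weighted rate approaches $\beta(\lambda)$.

*Ordering.* Assign the prices

$$
c(V_{\mathcal K})=\lambda(\mathcal K),\qquad c(U_{\mathcal K})=\min_{l\in\mathcal K}\lambda_l .
$$

Directly from the definitions, every parent of $W$ has price at least $c(W)$, and

$$
\{W:c(W)>t\}=\mathcal W(\mathcal Q_t). \tag{8}
$$

List the variables as $W_1,\dots,W_N$ by nonincreasing price. Among equal prices, put first the $V_{\mathcal K}$ by decreasing $|\mathcal K|$, and then the $U_{\mathcal K}$ by increasing $|\mathcal K|$. Every variable now comes after its parents.

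*Encoding and decoding.* Apply Lemma 1 with $Z_i=\mathrm{pa}(W_i)$ and

$$
d=\sum_{\mathcal K}\mu_{\mathcal K}\,d_{\mathcal K}\bigl(x,\psi_{\mathcal K}(u_{\mathcal K})\bigr).
$$

Send the index of $V_{\mathcal K}$ in every description $l\in\mathcal K$. Send the index of $U_{\mathcal K}$ in one description $l\in\mathcal K$ with least $\lambda_l$.

Decoder $\mathcal K$ receives the index of every variable in $\{U_{\mathcal K}\}\cup\mathrm{pa}(U_{\mathcal K})$, and this set contains the parents of each of its members. The decoder can therefore compute their sequences in order and apply $\psi_{\mathcal K}$ to each letter of $\hat U^n_{\mathcal K}$. By Lemma 1 and (5), the resulting distortions $D'$ satisfy $\mu\cdot D'\le\mu\cdot D+\epsilon$.

*Rates.* By (8), the set $\mathcal W(\mathcal Q_t)$ is an initial segment of the list. Summing (2) over this segment and using the chain rule gives

$$
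\sum_{i:\,c(W_i)>t}\rho_i=\alpha(\mathcal Q_t).
$$

Integrating over $t\ge0$, we obtain

$$
\sum_i c(W_i)\,\rho_i=\beta(\lambda). \tag{9}
$$

The descriptions that carry the index of $W_i$ have total weight $c(W_i)$. Hence the rates $R'$ of the code satisfy

$$
\lambda\cdot R'=\sum_i c(W_i)\frac{\log M_i}{n}\ \longrightarrow\ \beta(\lambda)+\epsilon\sum_i c(W_i)
\qquad(n\to\infty).
$$

Letting $\epsilon\to0$ shows that the infimum in (1) is at most $\beta(\lambda)+\mu\cdot D$. With (7), this proves (1). ∎

## IV. The Region Without Auxiliary Rates

After their Theorem 1, the authors of [1] leave for future work a characterization in terms of the $R_l$ alone. The proof above used the auxiliary rates only through (7), and this loses nothing.

**Theorem 2.** *Fix the joint distribution. For $R\in\mathbb R^L$, the following are equivalent.*

*(i) There are $r_{\mathcal K}\ge0$ satisfying (4) with $R_l=\sum_{\mathcal K\ni l}r_{\mathcal K}$ for all $l$.*

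*(ii) $\lambda\cdot R\ge\beta(\lambda)$ for all $\lambda\ge0$, where $\beta$ is given by (6).*

*Remark 2.* Finitely many $\lambda$, depending only on $L$, suffice in (ii). The hyperplanes $\lambda(\mathcal K)=\lambda(\mathcal S)$, $\mathcal K\ne\mathcal S$, cut the nonnegative orthant into finitely many closed polyhedral cones. On each cone the breakpoints $\lambda(\mathcal K)$ of the integrand in (6) have a fixed order, so $\beta$ is linear there. It is thus enough to check the extreme rays of these cones.

*Proof.* Inequality (7) shows that (i) implies (ii).

Conversely, the vectors satisfying (i) form a polyhedron, which is closed under increasing any $R_l$ (increase $r_{\{l\}}$). By separation, it suffices to find, for each $\lambda\ge0$, a point $R^\lambda$ of this polyhedron with $\lambda\cdot R^\lambda=\beta(\lambda)$.

Use the ordering and the placement of indices from the proof of Theorem 1. Let $r_{\mathcal S}$ be the sum of the $\rho_i$ over those $W_i$ whose index is sent in exactly the descriptions in $\mathcal S$. Put $R^\lambda_l=\sum_{\mathcal S\ni l}r_{\mathcal S}$. Then $r_{\mathcal S}\ge0$, and $\lambda\cdot R^\lambda=\beta(\lambda)$ by (9).

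It remains to check (4). If $W_i\in\mathcal W(\mathcal Q)$, then the set of descriptions carrying its index belongs to $\mathcal Q$. Hence

$$
\sum_{\mathcal S\in\mathcal Q}r_{\mathcal S}\ge\sum_{i:\,W_i\in\mathcal W(\mathcal Q)}\rho_i\ge\alpha(\mathcal Q).
$$

For the last step, delete the auxiliary variables outside $\mathcal W(\mathcal Q)$ from the conditioning in the second term of (2). This can only increase that entropy, and the resulting entropies sum to $H(\mathcal W(\mathcal Q)|X)$. ∎

**Example 1.** Let $L=3$ and $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. The only undecided comparison of subset sums is between $\lambda_1$ and $\lambda_2+\lambda_3$. The extreme rays in Remark 2 are therefore $(1,0,0)$, $(1,1,0)$, $(1,1,1)$, $(2,1,1)$ and their permutations.

Write $\alpha\langle\cdots\rangle$ for the value of $\alpha$ on the family of sets containing at least one of the listed sets. For a fixed joint distribution, the CMS rate region is given by the following ten inequalities, where $\{i,j,k\}=\{1,2,3\}$:

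$$
\begin{aligned}
R_i&\ge\alpha\langle i\rangle,\\
R_i+R_j&\ge\alpha\langle i,j\rangle+\alpha\langle ij\rangle,\\
R_1+R_2+R_3&\ge\alpha\langle1,2,3\rangle+\alpha\langle12,13,23\rangle+\alpha\langle123\rangle,\\
2R_i+R_j+R_k&\ge\alpha\langle1,2,3\rangle+\alpha\langle i,jk\rangle+\alpha\langle ij,ik\rangle+\alpha\langle123\rangle.
\end{aligned}
$$

## V. Conclusion

The whole CMS region is achieved by time sharing among codes that choose one codeword at a time. The weights of a supporting hyperplane determine the encoding order, and the rate bounds are the chain rule along that order. The same computation describes the region directly in terms of the description rates.

## References

[1] K. Viswanatha, E. Akyol and K. Rose, "Combinatorial message sharing and a new achievable region for multiple descriptions," arXiv:1512.01749, 2015.

[2] A. El Gamal and T. M. Cover, "Achievable rates for multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 28, pp. 851–857, 1982.

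[3] Z. Zhang and T. Berger, "New results in binary multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 33, pp. 502–521, 1987.

[4] R. Venkataramani, G. Kramer and V. K. Goyal, "Multiple description coding with many channels," *IEEE Trans. Inf. Theory*, vol. 49, pp. 2106–2114, 2003.

[5] F. Shirani and S. S. Pradhan, "An achievable rate-distortion region for multiple descriptions source coding based on coset codes," arXiv:1602.01911, 2016.

[6] H. Romero and M. K. Varanasi, "Rate splitting, superposition coding and binning for groupcasting over the broadcast channel: A general framework," arXiv:2011.04745, 2020.

[7] J. Chen, C. Tian, T. Berger and S. Hemami, "Multiple description quantization via Gram–Schmidt orthogonalization," arXiv:cs/0504003, 2005.

[8] X. Zhang, J. Chen, S. B. Wicker and T. Berger, "Successive coding in multiuser information theory," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

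[9] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," arXiv:1701.02827, 2017.

[10] J. Wang, J. Chen, L. Zhao, P. Cuff and H. Permuter, "A random variable substitution lemma with applications to multiple description coding," arXiv:0909.3135, 2009.

[11] J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in *Combinatorial Structures and Their Applications*, Gordon and Breach, 1970, pp. 69–87.

[12] L. Lovász, "Submodular functions and convexity," in *Mathematical Programming: The State of the Art*, Springer, 1983, pp. 235–257.

[13] E. C. Song, P. Cuff and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[14] M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," arXiv:1303.0696, 2013.

## Appendix: Proof of Lemma 1

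The symbols $x,w_i,z_i$ denote sequences of length $n$, and $p$ is the $n$-fold product of the law of $(X,W_1,\dots,W_N)$. Write $y_i=(x,w_1,\dots,w_{i-1})$, so that $z_i$ is a part of $y_i$.

Independently for each $i$ and each $z_i$, draw a list of $M_i$ independent words from $p(w_i|z_i)$. If $p(z_i)=0$, use any list. Let $\varphi_i(m,z_i)$ be the $m$th word of the list.

At step $i$ the encoder knows $y_i$. It selects an entry $w_i$ of the list for $z_i$ with probability proportional to the weight

$$
\theta_i=\frac{p(w_i|y_i)}{p(w_i|z_i)},
$$

and takes its position as the index $m_i$. If $p(y_i)=0$ or all the weights vanish, it selects the first entry. Let $\hat p$ be the law of the source and the selected words, averaged over the lists.

Fix $(y_i,w_i)$ with $p(y_i,w_i)>0$. The lists of step $i$ are independent of the source and the earlier steps, and a random entry of the list for $z_i$ has mean weight $1$. So the total weight $T$ of the entries other than a given one has mean $M_i-1$. By symmetry among the entries and Jensen's inequality,

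$$
\hat p(w_i|y_i)=M_i\,p(w_i|z_i)\,E\!\left[\frac{\theta_i}{\theta_i+T}\right]
\ge\frac{M_i\,p(w_i|y_i)}{\theta_i+M_i-1}
\ge\frac{p(w_i|y_i)}{1+\theta_i/M_i}.
$$

Multiplying over $i$ gives $\hat p\ge Gp$ on the support of $p$, where

$$
G=\prod_{i=1}^N(1+\theta_i/M_i)^{-1}\in(0,1].
$$

Under $p$, the quantity $\frac1n\log\theta_i$ is an average of $n$ independent, identically distributed terms with mean $\rho_i$. By the weak law of large numbers, $\theta_i/M_i\to0$ in probability, and hence $G\to1$ in probability. The total variation distance between $p$ and $\hat p$ therefore satisfies

$$
\sum(p-\hat p)^+\le E_p[1-G]\longrightarrow0 .
$$

Since $d$ is bounded uniformly in $n$, we have $E_{\hat p}\,d\le E_p\,d+\epsilon$ for all large $n$. The lists and the encoder's random numbers are independent of $X^n$, so some fixed realization of them meets the same bound. That realization defines the maps $m_i$ and $\varphi_i$. ∎
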